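\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Arithmetic groups with the same subgroup growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

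\begin{abstract}
Aka proved that a higher rank $S$-arithmetic group with the congruence
subgroup property is determined among such groups, up to finitely many
possibilities, by its finite quotients. We show that the number of
subgroups of each index is already enough, even if it is known only
asymptotically, and with no condition on the rank. These numbers do not
determine the finite quotients, and the corresponding statement for normal
subgroups is false.
\end{abstract}
\maketitle

\section{Introduction}

The Dedekind zeta function of a number field records how many ideals of each
index its ring of integers has. It does not determine the field, but it
leaves only finitely many candidates. In group theory, finiteness theorems of
this kind usually start from a much richer invariant: the set of finite
quotients, or equivalently the profinite completion $\widehat\Gamma$.
Grunewald, Pickel and Segal \cite{GPS80} proved such a theorem for
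polycyclic-by-finite groups, and Aka proved one for arithmetic groups. To
state it, write $\cA$ for the family of groups $\Gamma$ obtained as follows:
\begin{enumerate}
\item $k$ is a number field and $G\subset GL_N$ is a connected, simply
connected, absolutely almost simple $k$-group.
\item $S$ is a finite set of places of $k$ which includes the Archimedean
ones, and the $S$-rank $\sum_{v\in S}\operatorname{rank}_{k_v}G$ is positive.
\item $\Gamma\le G(\bar k)$ is commensurable with $G(\cO_{k,S})$.
\end{enumerate}

\begin{thm*}[{\cite[Theorem 2]{Aka12}}]
Let $\Gamma\in\cA$ have $S$-rank at least two and the congruence subgroup
property. Then the groups $\Lambda\in\cA$ of $S$-rank at least two with
$\widehat\Lambda\cong\widehat\Gamma$ fall into finitely many isomorphism
classes.
\end{thm*}

Kammeyer and Kionke \cite{KK21} later described profinite commensurability in
adelic terms. With K\"ohl \cite{KKK24} they showed, under a slightly stronger
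form of the congruence subgroup property, that $\widehat\Gamma$ determines the
covolume, which gives another route to Aka's theorem. All these arguments turn
an isomorphism of profinite groups into local isomorphisms of algebraic
groups.

In this paper we do without such an isomorphism. Let $a_n(\Gamma)$ be the
number of subgroups of index $n$ in $\Gamma$. It depends only on
$\widehat\Gamma$, so Aka's theorem is contained in our main result:

\begin{thm}\label{thm:main}
Let $\Gamma\in\cA$ have the congruence subgroup property. Then the groups
$\Lambda\in\cA$ with $a_n(\Lambda)=a_n(\Gamma)$ for all $n$ fall into finitely
many isomorphism classes.
\end{thm}

The field, the algebraic group and the set of places of $\Lambda$ are all
allowed to vary. M\"uller and Schlage-Puchta \cite{MS07} obtained a finiteness
result of this type for Fuchsian groups. On the other hand, Ilani \cite{Ila89}
found infinitely many pro-$p$ groups with the same numbers $a_n$. The known
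estimates for the subgroup growth of higher rank lattices
\cite{Lub95,GLP04,LN04} are too coarse for Theorem \ref{thm:main}, as their
leading terms depend only on the ambient Lie group.

The main step is to show that the numbers $a_n$ encode the sizes of the
abelianizations of all finite-index subgroups. It also shows that
asymptotic equality suffices in Theorem \ref{thm:main}.

\begin{thm}\label{thm:ab}
Let $\Gamma,\Lambda\in\cA$, where $\Gamma$ has the congruence subgroup
property, and suppose that
\[
a_n(\Lambda)-a_n(\Gamma)=o\bigl(n+a_n(\Gamma)\bigr)\qquad(n\to\infty).
\]
Then $a_n(\Lambda)=a_n(\Gamma)$ for all $n$. Moreover, there are an integer
$e\ge1$ and an index-preserving bijection $B\mapsto B'$ between the
finite-index subgroups of $\Gamma$ and those of $\Lambda$ such that
$|B^{\ab}|=|B'^{\ab}|$ and $eB^{\ab}\cong eB'^{\ab}$.
\end{thm}

We do not remove the congruence subgroup property from these statements.
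Serre's conjecture predicts that it is automatic in $S$-rank at least two. If
only congruence subgroups are counted, no such hypothesis is needed. Call
$\Gamma\in\cA$ a \emph{congruence group} if it contains a principal congruence
subgroup of $G(\cO_{k,S})$, and let $c_n(\Gamma)$ be the number of its
congruence subgroups of index $n$.

\begin{thm}\label{thm:cong}
Let $\Gamma\in\cA$ be any congruence group. Then the congruence groups
$\Lambda\in\cA$ with $c_n(\Lambda)=c_n(\Gamma)$ for all $n$ fall into finitely
many isomorphism classes.
\end{thm}

Finally, the hypothesis of Theorem \ref{thm:main} is strictly weaker than
Aka's, and two natural variants of it do not suffice:

\begin{thm}\label{thm:examples}
\begin{enumerate}
\item There are arbitrarily large families of finite-index subgroups of
$SL_3(\bZ)$ with the same numbers $a_n$ and pairwise non-isomorphic profinite
completions.
\item There are infinitely many pairwise non-isomorphic finite-index subgroups
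of $SL_2(\bZ[1/2])$ with the same number of \emph{normal} subgroups of each
index.
\item For every $n_0$, infinitely many pairwise non-isomorphic $\Lambda\in\cA$
satisfy $a_n(\Lambda)=a_n(SL_3(\bZ))$ for all $n\le n_0$.
\end{enumerate}
\end{thm}

The idea behind Theorem \ref{thm:ab} is as follows. Let $P(\ell)$ be the index
of a parabolic subgroup of least codimension in $G(\bF_\ell)$. For well-chosen
primes $\ell$, every subgroup of $\Gamma$ of index $nP(\ell)$ reduces into such
a parabolic subgroup. These have $\bF_\ell^\times$ as a quotient, and so
$a_{nP(\ell)}(\Gamma)$ computes $a_n(\Gamma\times\bF_\ell^\times)$. Iterating,
we can count homomorphisms from subgroups of $\Gamma$ to abelian groups.
Abelian quotients of parabolic subgroups are also the source of the lower
bounds in \cite{Lub95,GLP04}; here we need an exact count. The finiteness
proof then follows Aka's division into two steps, first up to commensurability
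and then within a commensurability class, with abelianizations in place of his
local isomorphisms.

Preliminaries are collected in \S\ref{sec:prelim}, and the abelianizations are
recovered in \S\ref{sec:ab}. The two finiteness steps occupy
\S\ref{sec:comm} and \S\ref{sec:within}, and Theorem \ref{thm:examples} is
proved between them, in \S\ref{sec:examples}. In \S\ref{sec:final} we deduce
Theorems \ref{thm:main}, \ref{thm:ab} and \ref{thm:cong}. The recent preprint
\cite{OAI26} on the Margulis--Platonov conjecture is used only there, and only
to see that $\Lambda$ inherits the congruence subgroup property from $\Gamma$.

\section{Notation and preliminaries}\label{sec:prelim}

Our reference for algebraic and arithmetic groups is \cite{PR94}.

\subsection{Notation}

For a finite place $v$ we write $\cO_v$ for the ring of integers of $k_v$,
$\bF_v$ for the residue field and $q_v=|\bF_v|$. The ring of adeles away from
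$S$ is $\bA_{k,S}$. For a set $T$ of rational primes, $v\nmid T$ means that
$v$ is finite and lies over no prime of $T$. The prime-to-$p$ part of an
integer $n$ is $n_{p'}$. If $H$ is virtually pro-$p$, then $|H|_{p'}$ is the
index of a Sylow pro-$p$ subgroup. For profinite groups, homomorphisms are
continuous and $a_n$ counts open subgroups.

An element of $\cA$ always comes with its triple $(G,k,S)$. As in
\cite[Lemma 7]{Aka12}, we may and do assume that $G(k_v)$ is non-compact for
every finite $v\in S$. Every $\Gamma\in\cA$ is finitely generated and Zariski
dense. Conjugation by $\gamma\in\Gamma$ maps a Zariski dense subgroup of
$G(k)$ into $G(k)$, so it is defined over $k$. Hence
$\gamma^{-1}\sigma(\gamma)$ is central for every
$\sigma\in\operatorname{Gal}(\bar k/k)$, and depends multiplicatively on
$\gamma$. It follows that
\begin{equation}\label{eq:rational}
\Gamma\cap G(k)\text{ is normal in }\Gamma\text{ with abelian quotient.}
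\end{equation}

\subsection{Completions}

The congruence kernel $C(S,G)$ is the kernel of the natural map
$\widehat{G(\cO_{k,S})}\to G(\bA_{k,S})$. We say that $\Gamma$ has the
\emph{congruence subgroup property} if $C(S,G)$ is finite. The following
notion lets us treat $a_n$ and $c_n$ together.

\begin{defn}
A pair $(\Gamma,X)$ with $\Gamma\in\cA$ is \emph{admissible} if either $\Gamma$
has the congruence subgroup property and $X=\widehat\Gamma$, or $\Gamma$ is a
congruence group and $X$ is its completion with respect to its congruence
subgroups.
\end{defn}

Thus $a_n(X)$ is $a_n(\Gamma)$ in the first case and $c_n(\Gamma)$ in the
second.

\begin{lem}\label{lem:structure}
Let $(\Gamma,X)$ be admissible. Then $X$ has an open subgroup
$K=\prod_{v\notin S}K_v$, where each $K_v$ is compact open in $G(k_v)$ and
normal in $X$. There are a finite set $T$ of primes and a finite Galois
extension $F/\bQ$ such that, for all $v\nmid T$:
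\begin{enumerate}
\item $v\notin S$, $v$ is unramified over $\bQ$, $G$ has good reduction at $v$,
and $K_v=G(\cO_v)$;
\item if the prime $\ell$ below $v$ splits completely in $F$, then
$k_v=\bQ_\ell$, $G$ splits over $k_v$, and $K_v$ is a direct factor of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
By admissibility there is an open normal subgroup $X_1$ of $X$ such that
$\Gamma\cap X_1\subset G(k)$ and $X_1\to G(\bA_{k,S})$ is injective. Its image
is open by strong approximation. Put $K_v=X_1\cap G(k_v)$. As $\Gamma$ acts by
$k$-automorphisms of $G$, each $K_v$ is normal in $X$, and (1) holds for almost
all $v$. Choose $F\supset k$ to split $G$ and to contain the entries of a
finite generating set of $\Gamma$. For almost all $v$ as in (2), a
$k$-embedding $F\to k_v$ maps $\Gamma$ into $G(\cO_v)$. This map extends to a
retraction of $X$ onto the normal subgroup $K_v$.
\end{proof}

Almost all $K_v$ are perfect and all have perfect Lie algebras. So every open
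subgroup of $X$ has finite abelianization.

\subsection{Finite groups of Lie type}

For a connected reductive group $M$ put
$b(M)=\frac12(\dim M+\operatorname{rank}M)$, where the rank is the absolute
one. This integer is the dimension of a Borel subgroup. If $M$ is defined over
$\bF_q$, of characteristic $p$, the order formula gives
\begin{equation}\label{eq:order}
(q-1)^{b(M)}\le|M(\bF_q)|_{p'}\le(q+1)^{b(M)}.
\end{equation}

Let $G$ be simply connected and absolutely almost simple over $\bF_q$. Let
$D(G)$ be the least codimension of a proper parabolic subgroup over
$\bar\bF_q$. It depends only on the root system, and $D(G)=1$ only in type
$A_1$. For a proper parabolic $\bF_q$-subgroup $Q$, let $Q^+$ be the subgroup
generated by the $p$-elements of $Q(\bF_q)$. We have
$[G(\bF_q):Q(\bF_q)]=P_Q(q)$, where the coefficient of $y^i$ in $P_Q(y)$ is the
number of Frobenius-stable Schubert cells of dimension $i$ in $G/Q$. Thus $P_Q$
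is monic of degree $\dim G/Q$, its constant term is $1$, and each root system
gives finitely many such polynomials. If $Q$ is maximal over $\bF_q$, the
coefficient of $y$ is at most $1$, so $P_Q$ is not a higher power of $y+1$.
Therefore
\begin{equation}\label{eq:roots}
\text{if $Q$ is maximal and }\deg P_Q\ge2,\text{ then $P_Q$ has two distinct
roots.}
\end{equation}

\begin{lem}\label{lem:finite}
Suppose that $p$ is large in terms of the root system of $G$, and let $M$ be a
proper subgroup of $G(\bF_q)$, of index $m$.
\begin{enumerate}
\item If $p\nmid m$, there is a unique proper parabolic $\bF_q$-subgroup $Q$
with $Q^+\le M\le Q(\bF_q)$, and $Q(\bF_q)$ contains the normalizer of $M$.
\item If $M$ lies in no proper parabolic $\bF_q$-subgroup, then
$m\ge q^{D(G)+1/4}$.
\item $m_{p'}\ge q^{1/2}$.
\item If $G$ is the reduction of a semisimple group $\mathcal G$ over the ring
of integers $\cO$ of an unramified extension of $\bQ_p$, then no proper closed
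subgroup of $\mathcal G(\cO)$ maps onto $G(\bF_q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is a lemma of Tits, and we recall the argument. Let $U\le M$ be a
Sylow $p$-subgroup of $G(\bF_q)$, let $UH$ be its normalizer, with $H$ a torus,
and let $(UH,W_0)$ be the associated $BN$-pair. By the Bruhat decomposition $M$
is generated by $U$ and $M\cap W_0$. So the group $M^+$ generated by the
conjugates of $U$ under $M\cap W_0$ is normal in $M$ and normalized by $H$.
Hence $M^+H=Q(\bF_q)$ for a parabolic $Q$, and $M^+=Q^+$. The normalizer of
$Q^+$ is $Q(\bF_q)$ by the Frattini argument, and $Q\ne G$ because $G(\bF_q)$
is generated by $p$-elements. Since $Q^+$ is the subgroup generated by the
$p$-elements of $M$, this proves (1). Part (4) is contained in
\cite[Theorem 1.3]{Vas03}.

For (2) and (3) we use the following consequence of Larsen and Pink
\cite[Theorem 0.5]{LP11}; see also \cite{BGGT15}. Either $M$ lies in a proper
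closed subgroup $\mathbf M$ defined by equations of bounded degree, or its
image in the adjoint group lies in $G_0(\bF_{q_0})$ for some form $G_0$ of that
group and some $q_0\le q^{1/2}$. All bounds depend only on the root system.

In the second case $m\gg q^{\dim G/2}\ge q^{D(G)+1/2}$ and
$m_{p'}\gg q^{b(G)/2}\ge q$. In the first case, intersect $\mathbf M$ with its
Galois conjugates. We may then assume that it is smooth, defined over $\bF_q$,
and has boundedly many components. The reductive quotient of
$\mathbf M^\circ$ has $b$-invariant less than $b(G)$, so $m_{p'}\gg q$ by
\eqref{eq:order}. Also $m\gg q^{\dim G/\mathbf M}$, so for (2) we may assume
that $\dim G/\mathbf M\le D(G)$. Then $\Lie\mathbf M$ is a non-zero proper
subspace of $\Lie G$, and its orbit in the Grassmannian has dimension at most
$D(G)$. For large $p$ the adjoint representation is irreducible, so every
closed orbit has dimension at least $D(G)$. Thus the orbit of
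$\Lie\mathbf M$ is closed, and its stabilizer is a proper parabolic
$\bF_q$-subgroup containing $M$.
\end{proof}

From now on the set $T$ of Lemma \ref{lem:structure} is taken so large that
Lemma \ref{lem:finite} applies at every $v\nmid T$.

\subsection{Some number theory}

We use three classical results.
\begin{itemize}
\item[(N1)] If $f\in\bZ[y]$ has two distinct roots, the largest prime factor of
$f(y)$ tends to infinity with $y$ \cite{Sie21}.
\item[(N2)] An absolutely irreducible plane curve of degree $d\ge2$ has
$O_{d,\epsilon}(x^{1/d+\epsilon})$ integer points in a square of side $x$
\cite{BP89}.
\item[(N3)] Take $j$ pairwise non-proportional integer polynomials of degree
one, with coefficients at most $x^2$ in absolute value. Let $\eta>0$ and
$y_0\ge x^\eta$. The number of positive integers $y\le y_0$ at which none of
them has a prime factor below $x^\eta$ is
$O_{j,\eta}\bigl(y_0(\log\log x/\log x)^j\bigr)$. This is Brun's upper bound
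sieve \cite[Theorem 2.2]{HR74}.
\end{itemize}

\begin{lem}\label{lem:primes}
Let $F/\bQ$ be a finite Galois extension, $w$ a positive multiple of
$12\operatorname{disc}F$, and $n\ge1$. There is a set $\cL$ of primes of
positive density such that every $\ell\in\cL$ splits completely in $F$ and
satisfies $\gcd(\ell-1,n)=\gcd(w,n)$. Moreover, for some $\delta>0$ there are
$\gg x/\log^2x$ primes $\ell\in\cL\cap[x,2x]$ such that $(\ell+1)/2$ has no
prime factor below $x^\delta$.
\end{lem}

\begin{proof}
Let $a$ be the unit modulo $nw$ whose component at a prime $r$ is $1+w$ if
$r\mid w$, and $2$ otherwise. Then $\gcd(a-1,nw)=w$ and $\gcd(a+1,nw)=2$. Put
$E=F(\zeta_{nw})$. The maximal abelian subfield of $F$ has conductor dividing
$w$, so some element of $\operatorname{Gal}(E/F)$ sends $\zeta_{nw}$ to
$\zeta_{nw}^a$. Let $\cL$ be the set of primes with this Frobenius element. It
has positive density by Chebotarev's theorem.

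For $\ell\in\cL$ the number $(\ell+1)/2$ is prime to $nw$. If $d$ is prime to
$nw$, then $E\cap\bQ(\zeta_d)=\bQ$. By Murty and Murty \cite{MM87}, $\cL$
satisfies the Bombieri--Vinogradov estimate over such moduli $d\le x^\theta$,
for some $\theta>0$. The last claim follows from the fundamental lemma of the
sieve \cite[Chapter 2]{HR74}, applied to the numbers $\ell+1$ and the primes
not dividing $nw$.
\end{proof}

\section{Subgroup growth and abelianizations}\label{sec:ab}

Throughout this section $(\Gamma,X)$ and $(\Lambda,Y)$ are admissible pairs. We
prove the following form of Theorem \ref{thm:ab}.

\begin{thm}\label{thm:abprof}
Suppose that $a_n(Y)-a_n(X)=o(n+a_n(X))$. Then there are $e\ge1$ and an
index-preserving bijection $B\mapsto B'$ between the open subgroups of $X$ and
those of $Y$ such that $|B^{\ab}|=|B'^{\ab}|$ and $eB^{\ab}\cong eB'^{\ab}$.
\end{thm}

It rests on an exact counting formula, proved at the end of the section.

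\begin{prop}\label{prop:count}
There are a non-constant monic polynomial $P$, an integer $w_0\ge1$, and
integers $\nu_X,\nu_Y\ge0$, not both zero, with the following property. For
every finite abelian group $V$, every $n\ge1$ and every positive multiple $w$
of $w_0$, infinitely many primes $\ell$ satisfy
\[
a_{nP(\ell)}(Z\times V)=\nu_Z\,P(\ell)\,a_n(Z\times V\times\bZ/w)
\quad\text{for both }Z=X\text{ and }Z=Y.
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:abprof} from Proposition
\ref{prop:count}}

Suppose that $X\times V$ and $Y\times V$ satisfy the asymptotic hypothesis of
the theorem. Dividing the formula by $P(\ell)$ and letting $\ell$ grow gives
\[
\nu_X\,a_n(X\times V\times\bZ/w)=\nu_Y\,a_n(Y\times V\times\bZ/w).
\]
The case $n=1$ shows that $\nu_X=\nu_Y\neq0$. By induction on $r\ge1$,
\begin{equation}\label{eq:products}
a_n(X\times V)=a_n(Y\times V)\quad\text{for all $n$, if }
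V=\prod_{i=1}^r\bZ/w_i\text{ and }w_0\mid w_i.
\end{equation}

An open subgroup of $Z\times V$ is specified by its projection $B\le Z$, its
intersection $U$ with $V$, and a homomorphism $B\to V/U$. Its index is
$[Z:B][V:U]$. So
\[
a_m(Z\times V)=\sum_{U\le V}\ \sum_{[Z:B]=m/[V:U]}|\Hom(B,V/U)|.
\]
The same holds for every quotient of $V$, and M\"obius inversion in the
subgroup lattice of $V$ yields
\begin{equation}\label{eq:mobius}
\sum_{[Z:B]=n}|\Hom(B,V)|=\sum_{U\le V}\mu(0,U)\,a_{n|V|}(Z\times V/U).
\end{equation}
By P.~Hall's theorem, $\mu(0,U)=0$ unless $U$ is generated by elements of prime
order.

Put $e=w_0^2$ and take $V=\prod_{i=1}^r\bZ/w_i$ with $e\mid w_i$. Every element
of prime order lies in $w_0V$. So each quotient $V/U$ that contributes to
\eqref{eq:mobius} has $r$ generators and maps onto $(\bZ/w_0)^r$, and
\eqref{eq:products} applies to it. We obtain
\[
\sum_{[X:B]=n}\ \prod_{i=1}^r|B^{\ab}/w_iB^{\ab}|
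=\sum_{[Y:B']=n}\ \prod_{i=1}^r|B'^{\ab}/w_iB'^{\ab}|.
\]
As a function of the word $(w_1,\dots,w_r)$, each summand is a character of the
free semigroup on the positive multiples of $e$. Distinct characters are
linearly independent. Hence the subgroups of index $n$ can be matched so that
$|B^{\ab}/wB^{\ab}|=|B'^{\ab}/wB'^{\ab}|$ whenever $e\mid w$. A sufficiently
divisible $w$ gives $|B^{\ab}|=|B'^{\ab}|$. Then $|jeB^{\ab}|=|jeB'^{\ab}|$ for
all $j$, so $eB^{\ab}\cong eB'^{\ab}$.\qed

\subsection{Exceptional primes}

Let $D$ be the smaller of the two numbers $D(G)$ attached to $\Gamma$ and
$\Lambda$. In a split group of a type attaining this minimum, choose a
parabolic subgroup of codimension $D$, and let $P$ be its polynomial. If $D=1$,
then $P=y+1$.

Fix $V$ and $n$. We use the notation of Lemma \ref{lem:structure} for $X$; the
same arguments apply to $Y$. Call a prime $\ell\notin T$ \emph{exceptional} if
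$X\times V$ has an open subgroup of index $nP(\ell)$ which contains $K_v$ for
all $v\mid\ell$.

\begin{lem}\label{lem:exceptional}
\begin{enumerate}
\item If $D\ge2$, there are $o(x/\log x)$ exceptional primes in $[x,2x]$.
\item If $D=1$ and $\delta>0$, there are $o(x/\log^2x)$ exceptional primes
$\ell\in[x,2x]$ such that $(\ell+1)/2$ has no prime factor below $x^\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g=\dim G$. Let $\eta=1/(2g+2)$ in case (1) and $\eta=\delta/(2g)$ in case
(2). We assume throughout that $x$ is large.

\emph{Step 1: factoring the index.} Let $\ell\in[x,2x]$ be exceptional, and let
$H$ be a subgroup as in the definition. Enumerate the places $v\nmid T$ as
$v_1,v_2,\dots$, and let $H_{v_i}$ be the projection of
$H\cap\prod_{j\ge i}K_{v_j}$ to $K_{v_i}$. Let $\Sigma$ be the finite set of $v$
with $H_v\ne K_v$. No $v\in\Sigma$ lies over $\ell$, and
\[
nP(\ell)=t\prod_{v\in\Sigma}m_v,\qquad m_v=[K_v:H_v].
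\]
Here $t$ is the index of the image of $H$ in
$(X\times V)/\prod_{v\nmid T}K_v$, so its prime factors lie in a fixed finite
set $T'$. The prime factors of $m_v$ divide $|G(\bF_v)|$ and are at most
$q_v^{2g}$.

By Lemma \ref{lem:finite}(4), for $v\in\Sigma$ the image of $H_v$ lies in a
maximal subgroup of $G(\bF_v)$. Let $m_v^0$ be the index of this subgroup, so
that $m_v^0\mid m_v$. By Lemma \ref{lem:finite}(2), either
$m_v^0\ge q_v^{D+1/4}$, or $m_v^0=P_Q(q_v)$ with $\deg P_Q=D$. In both cases
$m_v^0\ge q_v^D$.

\emph{Step 2: sparse sets of divisors.} For $\alpha>0$ let $\cI_\alpha$ be the
set of finite products $t\prod_vu_v$ over distinct places $v\nmid T$, where $t$
is composed of primes of $T'$, $u_v$ divides $|G(\bF_v)|q_v^j$ for some $j$, and
$u_v\ge q_v^\alpha$. By the divisor bound, the sum of $u_v^{-s}$ over all
possible $u_v$ is $O(q_v^{-\alpha s+\epsilon})$. Therefore
\begin{equation}\label{eq:sparse}
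\sum_{m\in\cI_\alpha}m^{-s}<\infty\qquad\text{for }s>1/\alpha.
\end{equation}

Let $\lambda$ be the largest multiplicity of a root of $P$, and let $P_0$ be
the squarefree part of $P$. Given $m$, let $m_1$ be the least positive integer
such that $m/\gcd(m,n)$ divides $m_1^\lambda$. If $m\mid nP(\ell)$, then
$m_1\mid P_0(\ell)$. As $P_0$ is separable, it has $O(m_1^\epsilon)$ roots
modulo $m_1$. So the number of $\ell\le2x$ with $m\mid nP(\ell)$ is
$O(m^\epsilon(xm^{-1/\lambda}+1))$. Summing with the help of \eqref{eq:sparse},
we find:
\begin{itemize}
\item[$(*)$] If $\alpha>\max(\lambda,\beta)$, the number of $\ell\le2x$ such
that $nP(\ell)$ has a divisor in $\cI_\alpha\cap[x^\eta,x^\beta]$ is
$O(x^{1-\kappa})$ for some $\kappa>0$.
\end{itemize}
Apply $(*)$ with $\alpha=D+\frac14$ and $\beta=D+\frac18$. After discarding a
negligible set of primes $\ell$, we may assume that
\begin{equation}\label{eq:parabolic}
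v\in\Sigma\text{ and }m_v^0\ge x^\eta\quad\Longrightarrow\quad
m_v^0=P_Q(q_v)\text{ with }\deg P_Q=D.
\end{equation}

\emph{Step 3: the case $D\ge2$.} Here $\lambda<D$ by \eqref{eq:roots}. By $(*)$
we may assume that $nP(\ell)$ has no divisor in
$\cI_D\cap[x^\eta,x^{D-\eta}]$.

Suppose that $m_v^0<x^\eta$ for all $v\in\Sigma$. Build up $nP(\ell)$ by
multiplying first by the numbers $m_v^0$, one at a time, and then by the
remaining prime factors, one at a time. All partial products lie in $\cI_D$,
and each step multiplies by at most $x^{2g\eta}$. So one of them lies in
$[x^\eta,x^{D-\eta}]$, a contradiction. Thus some $m_v^0$ is at least $x^\eta$,
and hence exceeds $x^{D-\eta}$. By \eqref{eq:parabolic},
\[
nP(\ell)=c\,P_Q(q_v),\qquad 1\le c\ll x^\eta,\quad q_v\ll x,
\]
for an integer $c$. So $(\ell,q_v)$ lies on one of $O(x^\eta)$ plane curves of
degree $D$. By (N2), the components of these curves which are not rational
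lines contain $O(x^{\eta+1/2+\epsilon})$ such points in total, which is
negligible.

A rational line on one of the curves has the form $q=a\ell+b$ with $a\ne0$,
where $y\mapsto ay+b$ maps the roots of $P$ to roots of $P_Q$. By
\eqref{eq:roots}, $(a,b)$ lies in a finite set independent of $x$. If $b=0$,
then $\ell\mid q_v$, which is excluded. Let $b\ne0$. Then $a\ell+b$ is a proper
prime power for $O(x^{1/2})$ values of $\ell$. It is prime for $o(x/\log x)$
primes $\ell$, by (N3) applied in each residue class modulo a common
denominator of $a$ and $b$. This proves (1).

\emph{Step 4: the case $D=1$.} Write $\ell+1=2u$. A prime factor of $u$ is at
least $x^\delta$ and divides some $m_v$. For this $v$ we have $q_v\ge x^\eta$,
so $q_v+1$ divides $2nu$ by \eqref{eq:parabolic}. A given $q_v$ accounts for
$O(x/q_v)$ values of $\ell$. So the proper prime powers $q_v\ge x^\eta$ account
for $O(x^{1-\eta/2})$ values, and we may assume that $q_v$ is prime.

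Write $q_v+1=cu_1$ and $u=u_1u_2$, with $c\mid2n$. Then $u_1>1$, so
$u_1\ge x^\delta$. Also $c\ne2u_2$, because $q_v\ne\ell$. For fixed $c$ and
$u_2$, the polynomials
\[
y,\qquad cy-1,\qquad 2u_2y-1
\]
are therefore pairwise non-proportional. At $y=u_1\le2x/u_2$ they take the
values $u_1,q_v,\ell$, which have no prime factor below $x^\eta$. By (N3), the
number of primes $\ell$ in question is
\[
\ll x\Bigl(\frac{\log\log x}{\log x}\Bigr)^3\sum_{u_2}\frac1{u_2}.
\]
The last sum is at most the product of $(1-1/r)^{-1}$ over the primes
$r\in[x^\delta,2x]$, which is bounded. This proves (2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}

Choose one field $F$ that serves in Lemma \ref{lem:structure} for both $X$ and
$Y$, and put $w_0=12|\operatorname{disc}F|$. Let $\nu_X$ be $[k:\bQ]$ times the
number of conjugacy classes of parabolic subgroups $Q$ with $P_Q=P$ in the
split form of $G$. Define $\nu_Y$ likewise. By the choice of $P$, they are not
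both zero.

By Lemmas \ref{lem:primes} and \ref{lem:exceptional}, infinitely many
$\ell\in\cL$ are exceptional for neither $X$ nor $Y$. Take a large such $\ell$.
It suffices to prove the formula for $X$.

Let $H\le X\times V$ be open of index $nP(\ell)$. Then $H\not\supset K_v$ for
some $v\mid\ell$. As $K_v$ is normal, $[K_v:H\cap K_v]$ divides $nP(\ell)$,
which is prime to $\ell$. So $H\cap K_v$ contains the kernel of
$K_v\to G(\bF_\ell)$. Lemma \ref{lem:finite}(1) gives a unique proper parabolic
$Q$ with
\[
\widetilde Q^+\le H\cap K_v\le\widetilde Q,
\]
where $\widetilde Q^+$ and $\widetilde Q$ are the preimages of $Q^+$ and
$Q(\bF_\ell)$ in $K_v$. The ratio $nP(\ell)/P_Q(\ell)$ is a positive integer.
Both polynomials are monic and $\deg P_Q\ge\deg P$, so for large $\ell$ this
forces $P_Q=P$. In particular $Q$ is maximal. As $G$ is split and simply
connected, $\widetilde Q/\widetilde Q^+\cong\bF_\ell^\times$.

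Write $X\times V=K_v\times X'$. Since $H$ normalizes $H\cap K_v$, Lemma
\ref{lem:finite}(1) gives
\begin{equation}\label{eq:sandwich}
\widetilde Q^+\le H\le\widetilde Q\times X'.
\end{equation}
If this held at two places over $\ell$, the index of $H$ would be at least
$P(\ell)^2>nP(\ell)$. So $H$ determines the pair $(v,Q)$. There are
$\nu_XP(\ell)$ such pairs. For each of them, the number of subgroups of index
$nP(\ell)$ satisfying \eqref{eq:sandwich} is $a_n(\bF_\ell^\times\times X')$.

This number equals $a_n(\bF_\ell^\times\times X\times V)$, because $K_v$ has no
proper open subgroup of index at most $n$. Finally, a subgroup of index $n$ in
$X\times V\times\bZ/j$ contains $n(\bZ/j)$, so the number of these subgroups
depends on $j$ only through $\gcd(j,n)$. Since $\gcd(\ell-1,n)=\gcd(w,n)$, the
formula follows.\qed

\section{Finiteness up to commensurability}\label{sec:comm}

Fix an admissible pair $(\Gamma,X)$. Let $\cA(X)$ be the set of $\Lambda\in\cA$
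that belong to an admissible pair $(\Lambda,Y)$ with $a_n(Y)=a_n(X)$ for all
$n$. The aim of this section is:

\begin{thm}\label{thm:comm}
The triples $(G',k',S')$ of the groups in $\cA(X)$ fall into finitely many
isomorphism classes.
\end{thm}

For a prime $p$ put
\[
G_p=\prod_{v\mid p,\ v\notin S}G(k_v),\qquad
K_p=\prod_{v\mid p,\ v\notin S}K_v,\qquad d_p=\dim_{\bQ_p}G_p.
\]
Let $z$ be a bound, independent of $p$, for the order of the centre of $G_p$.
The next proposition reads local information off large abelian quotients. Its
proof is postponed to \S\ref{sub:local}.

\begin{prop}\label{prop:local}
For every prime $p$ and every $n\ge1$ there is $C=C(X,p,n)$ with the following
property. Let $B\le X$ be open with $[X:B]_{p'}\le n$, and suppose that $B$
maps onto $(\bZ/p^m)^r$, where $m\ge C$. Then $r\le d_p$. If $r=d_p$, then
\[
|K_p|_{p'}\le zn\qquad\text{and}\qquad[X:B]\ge p^{(m-C)d_p}.
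\]
\end{prop}

\subsection{The local closures of $\Lambda$}

Let $\Lambda\in\cA(X)$ have triple $(G',k',S')$, and define $G'_p$ and $d'_p$ as
above. Put $\Lambda^0=\Lambda\cap G'(k')$, and let $\Lambda_p$ be the closure of
$\Lambda^0$ in $G'_p$. It is compact and open. Put $h=|X^{\ab}|$. Choose a
lattice $L'$ in $\Lie G'_p$ which is closed under the bracket. For large $m$ the
set $E_m=\exp(p^{m+1}L')$ is an open pro-$p$ subgroup of $\Lambda_p$. By the
Campbell--Hausdorff formula it maps onto
$p^{m+1}L'/p^{2m+1}L'\cong(\bZ/p^m)^{d'_p}$.

\begin{lem}\label{lem:transfer}
We have $[\Lambda:\Lambda^0]\le h$, and for every prime $p$:
\begin{enumerate}
\item $d'_p=d_p$;
\item $|K_p|_{p'}\le zh\,|\Lambda_p|_{p'}$;
\item if $n\ge h|\Lambda_p|_{p'}$ and $C=C(X,p,n)$, then
$h[\Lambda_p:E_m]\ge p^{(m-C)d_p}$ for all large $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Theorem \ref{thm:abprof} gives $|Y^{\ab}|=h$, so $[\Lambda:\Lambda^0]\le h$ by
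\eqref{eq:rational}. The closure of $\Lambda^0$ in $Y$ maps onto $\Lambda_p$.
Let $B'$ be the preimage of $E_m$. Its index in $Y$ is
$[\Lambda:\Lambda^0][\Lambda_p:E_m]$, whose prime-to-$p$ part is at most
$h|\Lambda_p|_{p'}$. Let $B\le X$ correspond to $B'$ under Theorem
\ref{thm:abprof}. If $p^m\nmid e$, the number of cyclic factors of order
divisible by $p^m$ in a finite abelian group $A$ is determined by $eA$. So for
large $m$ the group $B$ also maps onto $(\bZ/p^m)^{d'_p}$. Proposition
\ref{prop:local} gives $d'_p\le d_p$, and (1) follows by symmetry. The same
proposition then gives (2) and (3).
\end{proof}

Taking the maximum over $p$ in (1), we get
\begin{equation}\label{eq:dim}
[k':\bQ]\dim G'=[k:\bQ]\dim G.
\end{equation}
Put $b=[k:\bQ]\,b(G)$ and $b'=[k':\bQ]\,b(G')$. For almost all $p$, (2) and
\eqref{eq:order} give $(p-1)^b\le zh(p+1)^{b'}$. So $b\le b'$, and $b=b'$ by
symmetry.

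\begin{cor}\label{cor:good}
There is $p_1$, depending only on $(\Gamma,X)$, such that the following holds
for all $\Lambda\in\cA(X)$ and all $p>p_1$. The prime $p$ is unramified in $k'$,
no place of $S'$ lies over $p$, and $\Lambda_p$ is a product of hyperspecial
subgroups of the groups $G'(k'_v)$, $v\mid p$.
\end{cor}

\begin{proof}
Let $p\notin T$. By Lemma \ref{lem:transfer}(1) and \eqref{eq:dim}, no place of
$S'$ lies over $p$. We use Bruhat--Tits theory \cite[\S3]{Tit79}. Since $G'$ is
simply connected, $\Lambda_p$ lies in a product $J_p=\prod_{v\mid p}J_v$ of
parahoric subgroups. Each $J_v$ has a normal pro-$p$ subgroup with quotient
$M_v(\bF_v)$, where $M_v$ is connected reductive. The dimension and the rank of
$M_v$ are at most those of $G'$, and the dimensions agree only if $J_v$ is
hyperspecial. Hence the integer
\[
\beta=\sum_{v\mid p}[\bF_v:\bF_p]\,b(M_v)
\]
is at most $b'=b$, with equality only if $p$ is unramified in $k'$ and every
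$J_v$ is hyperspecial. By Lemma \ref{lem:transfer}(2) and \eqref{eq:order},
\[
(p-1)^b\,[J_p:\Lambda_p]_{p'}\le zh\,(p+1)^\beta.
\]
For $p$ large in terms of $b,z,h$, this forces $\beta=b$ and
$[J_p:\Lambda_p]_{p'}\le2zh$. The index of $\Lambda_p\cap J_v$ in $J_v$ divides
$[J_p:\Lambda_p]$. By \eqref{eq:dim}, $G'$ has one of finitely many root
systems. So parts (3) and (4) of Lemma \ref{lem:finite} show that
$\Lambda_p\supset J_v$ once $p$ exceeds a bound independent of $\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comm}}

The field $k'$ has bounded degree and is unramified at all $p>p_1$. By
Hermite's theorem there are finitely many such fields. Fix one. The finite
places of $S'$ lie over primes $p\le p_1$, so there are finitely many choices
for $S'$. There are also finitely many root systems. At every place over a
prime $p>p_1$, the group $G'$ has a hyperspecial subgroup, so it is quasi-split
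and splits over an unramified extension. Thus the Galois action on its Dynkin
diagram is unramified at these places, and Hermite's theorem leaves finitely
many choices for the quasi-split inner form $G_1$ of $G'$. Finally, $G'$ is
isomorphic to $G_1$ at all places outside a fixed finite set. By Borel and
Serre \cite{BS64}, only finitely many $k'$-forms of $G_1$ have this
property.\qed

\subsection{Proof of Proposition \ref{prop:local}}\label{sub:local}

In this proof ``bounded'' means bounded in terms of $X$, $p$ and $n$. Let
$\psi\colon B\to(\bZ/p^m)^r$ be surjective, and put
$B_*=B\cap\prod_{v\nmid p}K_v$.

\emph{Step 1: $\psi(B_*)$ has bounded exponent.} Let $v\nmid T$ lie over a
prime $\ell>\max(n,p)$, and suppose that $B\not\supset K_v$. The index
$[K_v:B\cap K_v]$ divides $[X:B]$, so it is prime to $\ell$. As in
\eqref{eq:sandwich}, there is a proper parabolic $Q_v$ such that $B$ contains
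$\widetilde Q_v^+$ and the projection of $B_*$ to $K_v$ lies in
$\widetilde Q_v$. Let $Q\supset Q_v$ be a maximal parabolic $\bF_v$-subgroup.
Then $P_Q(q_v)$ divides $[X:B]$, so $P_Q(q_v)_{p'}\le n$.

If $G$ is not of type $A_1$, this bounds $q_v$, by \eqref{eq:roots} and (N1).
If $G$ is of type $A_1$, then $P_Q(q_v)=q_v+1$, so either $q_v$ is bounded or
$p^2\mid q_v+1$. In the latter case $\widetilde Q_v/\widetilde Q_v^+$, which has
order $q_v-1$, has a Sylow $p$-subgroup of order at most $2$.

If $B\supset K_v$, put $\widetilde Q_v=\widetilde Q_v^+=K_v$. We have found a
finite set $\Sigma$ of places prime to $p$, depending only on $X,p,n$, such
that
\[
B_*\Big/\prod_{v\notin\Sigma}\widetilde Q_v^+\quad\text{embeds in}\quad
\prod_{v\in\Sigma}K_v\times\prod_{v\notin\Sigma}\widetilde Q_v/\widetilde Q_v^+,
\]
where $v$ runs over places outside $S$ and prime to $p$, and the Sylow
pro-$p$ subgroups of the right-hand side have bounded exponent. Each
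$\widetilde Q_v^+$ is generated by pro-$\ell$ subgroups with $\ell\ne p$, so
$\psi$ kills it. This completes Step 1.

\emph{Step 2: passing to $K_p$.} Let $H$ be the projection of $B\cap K$ to
$K_p$. Then $[K_p:H]$ divides $[X:B]$, and $H\cong(B\cap K)/B_*$. The group
$\psi(B\cap K)$ contains the multiples of $[X:K]$ in $(\bZ/p^m)^r$. Together
with Step 1, this gives a surjection $\varphi\colon H\to(\bZ/p^{m_1})^r$ with
$m-m_1$ bounded.

Fix a uniform open normal subgroup $\exp(L_0)$ of $K_p$. By
\cite[Theorems 3.10 and 4.5]{DDMS99}, $H$ has a uniform normal subgroup
$H_0\le\exp(L_0)$ of bounded index. The group $\varphi(H_0)$ maps onto
$(\bZ/p^{m_2})^r$, with $m-m_2$ bounded. We take $C$ so large that $m_2\ge2$. As
$H_0$ is generated by $d_p$ elements, $r\le d_p$.

\emph{Step 3: the case $r=d_p$.} We may assume that $r>0$. We use the basic
theory of uniform groups \cite[Chapter 4]{DDMS99}. We have $H_0=\exp(L)$ for a
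Lie sublattice $L\subset L_0$ of index $[\exp(L_0):H_0]$. The subgroup
$H_0^{p^{m_2}}$ has index $p^{m_2r}$ in $H_0$, and its cosets correspond under
$\log$ to the cosets of $p^{m_2}L$.

Comparing indices, we see that $H_0^{p^{m_2}}$ is the kernel of
$H_0\to\varphi(H_0)\to(\bZ/p^{m_2})^r$. In particular it contains $[H,H_0]$. So
\begin{equation}\label{eq:Ad}
\Ad(y)\equiv1\pmod{p^{m_2}\operatorname{End}L}\qquad\text{for all }y\in H.
\end{equation}
Hence $\Ad(H)$ is pro-$p$, so $|H|_{p'}\le z$ and $|K_p|_{p'}\le zn$.

Taking logarithms in \eqref{eq:Ad} gives
$\operatorname{ad}L\subset p^{m_2}\operatorname{End}L$. So the discriminant of
the Killing form on $L$ is divisible by $p^{2m_2r}$. Up to a unit, this
discriminant is $[L_0:L]^2$ times the discriminant on $L_0$, which is fixed and
non-zero. Therefore $[L_0:L]\ge p^{m_3r}$ with $m-m_3$ bounded. Since
$[X:B]\ge[K_p:H]\ge[L_0:L]/[H:H_0]$, the last inequality of the proposition
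follows.\qed

\section{Examples}\label{sec:examples}

In this section we prove Theorem \ref{thm:examples}. All the groups used have
trivial congruence kernel \cite{BMS67,Ser70}.

\subsection{The same subgroup growth with different finite quotients}

Let $p$ be a large prime. For a uniformizer $\pi$ of $\bZ_p$ put
\[
x_\pi=\diag(1,2+\pi,-3-\pi),\qquad
L_\pi=\pi\bZ_p\,x_\pi+\pi^3\mathfrak{sl}_3(\bZ_p).
\]
Then $[L_\pi,L_\pi]\subset pL_\pi$, so $A_\pi=\exp(L_\pi)$ is a uniform open
subgroup of $SL_3(\bZ_p)$. The group $\Gamma_\pi=SL_3(\bZ)\cap A_\pi$ has
profinite completion $A_\pi\times R$, where $R=\prod_{\ell\ne p}SL_3(\bZ_\ell)$.
Part (1) of Theorem \ref{thm:examples} follows from:

\begin{prop}
For large $p$, the numbers $a_n(\Gamma_\pi)$ do not depend on $\pi$, while
$\widehat{\Gamma_\pi}\cong\widehat{\Gamma_{\pi'}}$ implies
$\pi\equiv\pi'\pmod{p^2}$.
\end{prop}

\begin{proof}
Sorting the subgroups of $A_\pi\times R$ by their projection $B$ to $A_\pi$ and
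their intersection $U$ with $R$ gives
\[
a_n(\Gamma_\pi)=\sum_{[A_\pi:B][R:U]=n}|\Hom(B,N_R(U)/U)|.
\]
The Sylow pro-$p$ subgroups of $R$ are abelian. So it suffices to show that the
number of $B\le A_\pi$ with given index and abelianization is independent of
$\pi$. As $p$ is large compared with $\dim A_\pi=8$, the Lazard correspondence
\cite{GK09} identifies these $B$ with the Lie subrings of $L_\pi$ having that
index and abelianization.

Use the basis of $L_\pi$ formed by $\pi x_\pi$, $\pi^3\diag(0,1,-1)$ and the
$\pi^3E_{ij}$ with $i\ne j$. Its structure constants are fixed integer
polynomials in $\pi$. The matrices in $M_8(\bZ_p)$ whose rows span a given
sublattice of index $p^j$ form a set of measure
$p^{-8j}\operatorname{vol}GL_8(\bZ_p)$. The condition that the rows span a
subring of index $p^j$ with abelianization $\prod_{i=1}^8\bZ/p^{j_i}$ is
expressed by a single formula of the Denef--Pas language, with a constant for
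$\pi$ and integer parameters $j,j_1,\dots,j_8$. By the specialization theorem
for motivic integrals \cite[\S9.1]{CL10}, for $p$ large in terms of the formula,
the measure of the set it defines depends only on the residue field and these
parameters, and not on the uniformizer. This proves the first claim.

The group $A_\pi$ is the largest normal pro-$p$ subgroup of $A_\pi\times R$. So
an isomorphism of the completions gives an automorphism $\alpha$ of
$\mathfrak{sl}_3(\bQ_p)$ with $\alpha(L_\pi)=L_{\pi'}$. Then
$\alpha(x_\pi)\equiv ux_{\pi'}\pmod{p^2}$ for some $u\in\bZ_p$. Automorphisms
preserve $\tr(x^2)$ and $\det(x)^2$. As $\tr(x_\pi^2)\equiv14\pmod p$, the number
$u$ is a unit, and $\det(x)^2/\tr(x^2)^3$ takes the same value modulo $p^2$ at
$x_\pi$ and $x_{\pi'}$. At $\diag(1,t,-1-t)$ this function equals
$t^2(1+t)^2/\bigl(8(1+t+t^2)^3\bigr)$. Its value at $t=2$ and its logarithmic
derivative there, which is $-10/21$, are units for $p>7$. Hence
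$\pi\equiv\pi'\pmod{p^2}$.
\end{proof}

\subsection{Normal subgroups}

Let $U_j$ be the kernel of $SL_2(\bZ_5)\to SL_2(\bZ/5^j)$. The binary
tetrahedral subgroup of $SL_2(\bF_5)$ has order $24$, so it lifts to a subgroup
$\Phi$ of $SL_2(\bZ_5)$. It acts irreducibly, with kernel $\{\pm1\}$, on each
$U_j/U_{j+1}\cong\mathfrak{sl}_2(\bF_5)$. Since $U_{j+1}$ is the Frattini
subgroup of $U_j$, the only $\Phi$-invariant open subgroups of $U_1$ are the
$U_j$.

For $m\ge1$ let $\Gamma_m=SL_2(\bZ[1/2])\cap\Phi U_m$. Its profinite completion
is $\Phi U_m\times R$, where now $R=\prod_{\ell\ne2,5}SL_2(\bZ_\ell)$. The
largest normal pro-$5$ subgroup of the completion is $U_m$, and
$|U_m^{\ab}|=5^{3m}$. So the $\Gamma_m$ are pairwise non-isomorphic.

Let $H$ be an open normal subgroup of $\Phi U_m\times R$, with $H\cap U_m=U_j$.
If $j=m$, then $H$ is the preimage of an open normal subgroup of
$\Phi\times R$. Suppose that $j>m$. Then $H$ centralizes $U_m/U_{m+1}$, so
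$H\le U_m\times\{\pm1\}\times R$. Its projection to $U_m$ is some $U_i$, and
$[\Phi,U_i]=[\Phi,H]\le U_j$ forces $i=j$. Thus $H=U_j\times H'$, where $H'$ is
an open normal subgroup of $\{\pm1\}\times R$. Every such product is normal, of
index $12\cdot5^{3(j-m)}[\{\pm1\}\times R:H']$. So the number of normal subgroups
of each index is independent of $m$. This proves part (2) of Theorem
\ref{thm:examples}.

\subsection{Finitely many indices}

We have $\widehat{SL_3(\bZ)}=\widehat{SL_3(\bZ[1/p])}\times SL_3(\bZ_p)$. The
last factor is generated by pro-$p$ subgroups, so it lies in every open
subgroup of index less than $p$. Hence
$a_n(SL_3(\bZ[1/p]))=a_n(SL_3(\bZ))$ for $n<p$. For large $p$ the groups
$SL_3(\bZ[1/p])$ are distinguished by their finite simple quotients. This
proves part (3).

\section{Finiteness within a commensurability class}\label{sec:within}

We return to the notation of \S\ref{sec:comm} and fix a triple $(G',k',S')$.

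\begin{thm}\label{thm:within}
The groups $\Lambda\in\cA(X)$ with triple $(G',k',S')$ fall into finitely many
$G'(\bar k')$-conjugacy classes.
\end{thm}

In this section ``bounded'' means bounded independently of $\Lambda$. For each
$p$ choose a product $J_p\subset G'_p$ of parahoric subgroups which contains
$\Lambda_p$. By Corollary \ref{cor:good}, $J_p=\Lambda_p$ is a product of
hyperspecial subgroups for $p>p_1$. The group $J=\prod_pJ_p$ is compact and open
in $G'(\bA_{k',S'})$, and contains the closure $\Delta$ of $\Lambda^0$.

\subsection{Bounding the index}

\begin{lem}\label{lem:index}
The index of $\Lambda^0$ in $G'(k')\cap J$ is bounded.
\end{lem}

\begin{proof}
We first show that $\Delta\supset J_p$ for all $p>p_1$, after increasing $p_1$
independently of $\Lambda$. The group $\Delta$ projects onto $J_p$. By Goursat's
lemma, $J_p/(\Delta\cap J_p)$ is a quotient of a closed subgroup of
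$\prod_{\ell\ne p}J_\ell$. If it is non-trivial, then by Lemma
\ref{lem:finite}(4) it has a simple quotient of Lie type in characteristic $p$.
That simple group is then a composition factor of a finite subgroup of $GL_N$
over a field of characteristic $\ell\ne p$, where $G'\subset GL_N$. By
\cite[Theorem 0.2]{LP11}, such a non-abelian composition factor has bounded
order or is of Lie type in characteristic $\ell$. Both are impossible for large
$p$. Thus
\[
\Delta=\Delta_1\times\prod_{p>p_1}J_p,\qquad\Delta_1\le\prod_{p\le p_1}J_p.
\]

Let $p\le p_1$. There are finitely many conjugacy classes of parahoric
subgroups, so $|J_p|_{p'}$ and the Haar measure of $J_p$ are bounded. We can
therefore use the same $L'$, $n$ and $C$ in Lemma \ref{lem:transfer}(3) for all
$\Lambda$. For large $m$ the measure of $E_m$ is a fixed multiple of
$p^{-md_p}$. So the measure of $\Lambda_p$ is bounded away from zero, and
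$[J_p:\Lambda_p]$ is bounded.

Let $O_p$ be the largest normal pro-$p$ subgroup of $J_p$. It has bounded
index. The group $\Delta_1\cap\prod_{p\le p_1}O_p$ is pronilpotent, so it is the
product of its projections, and these have bounded index in the groups
$\Lambda_p$. Hence $[J:\Delta]$ is bounded.

Finally, $[G'(k')\cap\Delta:\Lambda^0]$ equals $1$ if $\Lambda$ is a congruence
group, and is at most $|C(S',G')|$ if $\Lambda$ has the congruence subgroup
property.
\end{proof}

\subsection{Proof of Theorem \ref{thm:within}}

Let $\overline G$ be the adjoint group of $G'$. The group $\overline G(k'_v)$
permutes the hyperspecial subgroups of $G'(k'_v)$ transitively
\cite[2.5]{Tit79}. So the groups $J$ lie in finitely many orbits of
$\overline G(\bA_{k',S'})$. Their stabilizers are open, and $\overline G$ has
finite class number \cite[Theorem 5.1]{PR94}. Hence they lie in finitely many
orbits of $\overline G(k')$. After conjugating by an element of $G'(\bar k')$, we
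may assume that $J$ belongs to a fixed finite set.

Each group $G'(k')\cap J$ is finitely generated, so Lemma \ref{lem:index} leaves
finitely many possibilities for $\Lambda^0$. By \eqref{eq:rational}, $\Lambda$
lies in the normalizer of $\Lambda^0$ in $G'(\bar k')$. It remains to see that
$\Lambda^0$ has finite index in this normalizer. By Zariski density, the image
of the normalizer in $\overline G$ lies in $\overline G(k')$. It normalizes
$\Delta$, and the normalizer of $\Delta$ in $\overline G(\bA_{k',S'})$ is compact.
So the image lies in an $S'$-arithmetic subgroup of $\overline G$, in which the
image of $\Lambda^0$ has finite index. As the centre of $G'$ is finite, we are
done.\qed

\section{Proof of the main theorems}\label{sec:final}

By Theorems \ref{thm:comm} and \ref{thm:within}, for every admissible pair
$(\Gamma,X)$ the set $\cA(X)$ consists of finitely many isomorphism classes.
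Taking congruence completions gives Theorem \ref{thm:cong}.

Now let $\Gamma$ and $\Lambda$ be as in Theorem \ref{thm:ab}. We show that
$\Lambda$ has the congruence subgroup property. Write $s_n=a_1+\dots+a_n$ and
consider the condition
\begin{equation}\label{eq:slow}
\log s_n=o(\log^2n).
\end{equation}
It is invariant under commensurability. Indeed, if $\Gamma_1$ is a normal
subgroup of index $j$ in a group $\Gamma_2$, then
$s_n(\Gamma_1)\le s_{nj}(\Gamma_2)$. Also
$s_n(\Gamma_2)\le(nj)^js_n(\Gamma_1)$, because a subgroup $H$ of $\Gamma_2$ is a
union of at most $j$ cosets of $H\cap\Gamma_1$.

Lubotzky proved that the congruence subgroup property implies \eqref{eq:slow}
for $G(\cO_{k,S})$, and that the converse holds if $G(k)$ satisfies the
Margulis--Platonov conjecture; see \cite{Lub95} and \cite[Chapter 7]{LS03}. This
conjecture says that every non-central normal subgroup of $G(k)$ is the
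preimage of an open normal subgroup of the product of the compact
non-Archimedean groups $G(k_v)$. It was known for most groups and is proved in
general in \cite{OAI26}.

Thus $\Gamma$ satisfies \eqref{eq:slow}. The hypothesis gives
$s_n(\Lambda)=O(n^2+s_n(\Gamma))$, so $\Lambda$ satisfies \eqref{eq:slow} too,
and has the congruence subgroup property. The pairs $(\Gamma,\widehat\Gamma)$
and $(\Lambda,\widehat\Lambda)$ are therefore admissible. A finite-index
subgroup of $\Gamma$ or $\Lambda$ is finitely generated, so it has the same
finite abelianization as its closure. Hence Theorem \ref{thm:ab} follows from
Theorem \ref{thm:abprof}. Moreover, every $\Lambda$ as in Theorem
\ref{thm:main} belongs to $\cA(\widehat\Gamma)$, which proves Theorem
\ref{thm:main}.\qed

\end{document}
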